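\documentclass[leqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ST}{\mathcal{S}_3}
\newcommand{\SF}{\mathcal{S}_4}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Two-torsion in $S$-class groups via orders]{Two-torsion in $S$-class groups of cubic fields via non-maximal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

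\begin{abstract}
We give a short proof of Klagsbrun's formula for the average number of two-torsion elements in the $S$-class group of a cubic field $K$. Up to an explicit power of $2$, this number equals the number of two-torsion elements in the narrow class group of the order $\ZZ+f\cO_K$, where $f=4\prod_{p\in S}p$. The formula then follows from the theorem of Bhargava and Varma on cubic orders, with no need to pass to quartic fields.
\end{abstract}
\maketitle

\section{Introduction}

The mean number of ideal classes of order dividing two in a cubic field was found by Bhargava \cite{B}. Bhargava and Varma \cite{BV} later treated narrow class groups and non-maximal orders. For rings of integers, the answer is as follows. Here and below, fields and orders are taken up to isomorphism and ordered by absolute discriminant.

\begin{thm}[\cite{B,BV}]\label{thm:old}
Among $\ST$-cubic fields $K$,
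\begin{enumerate}[(i)]
\item $|\Cl(K)[2]|$ has mean $5/4$ over the totally real fields,
\item $|\Cl(K)[2]|$ has mean $3/2$ over the complex fields, and
\item $|\Cl(K)^+[2]|$ has mean $2$ over the totally real fields.
\end{enumerate}
\end{thm}

Now fix a finite set $S$ of rational primes, and write $S_K$ for the set of primes of $K$ dividing them. Killing the classes of these primes in $\Cl(K)$ and in the narrow class group $\Cl(K)^+$ gives quotients $\Cl(K)_S$ and $\Cl(K)^+_S$. Klagsbrun \cite{K} extended Theorem~\ref{thm:old} to these groups. Our purpose is to give a simpler proof of his result.

\begin{thm}[Theorem 2 in \cite{K}]\label{thm:main}
Put
\[
c_S=\frac{1}{2^{|S|}}\prod_{p\in S}\left(1+\frac{p^2+4}{4(p^2+p+1)}\right).
\]
Among $\ST$-cubic fields $K$,
\begin{enumerate}[(i)]
\item $|\Cl(K)_S[2]|$ has mean $1+c_S/4$ over the totally real fields,
\item $|\Cl(K)_S[2]|$ has mean $1+c_S/2$ over the complex fields, and
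\item $|\Cl(K)^+_S[2]|$ has mean $1+c_S$ over the totally real fields.
\end{enumerate}
\end{thm}

The constant $c_S$ will arise as the mean of $2^{-r}$, where
\[
r=r(K)=|S_K|-|S|.
\]
We also recover Klagsbrun's refinement in which the completions at $S$, and hence $r$, are prescribed.

\begin{thm}[Theorem 4 in \cite{K}]\label{thm:local}
Choose an \'etale cubic $\QQ_p$-algebra $R_p$ for every $p\in S$. Among $\ST$-cubic fields $K$ with $K\otimes\QQ_p\simeq R_p$ for every $p\in S$,
\begin{enumerate}[(i)]
\item $|\Cl(K)_S[2]|$ has mean $1+2^{-r-2}$ over the totally real fields,
\item $|\Cl(K)_S[2]|$ has mean $1+2^{-r-1}$ over the complex fields, and
\item $|\Cl(K)^+_S[2]|$ has mean $1+2^{-r}$ over the totally real fields.
\end{enumerate}
\end{thm}

Both theorems come from identities that hold for each field separately. For an order $\cO$, let $\cI(\cO)$ be its group of invertible fractional ideals, and let $\Cl(\cO)$ and $\Cl(\cO)^+$ be its class group and narrow class group.

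\begin{thm}\label{thm:id}
Let $K$ be any cubic field, and let $\cO=\ZZ+f\cO_K$ with $f=4\prod_{p\in S}p$. Then $|\cI(\cO)[2]|=2^{r+2}$, and
\begin{enumerate}[(i)]
\item $|\Cl(\cO)^+[2]|=2^{r+2}\,|\Cl(K)_S[2]|$ if $K$ is totally real,
\item $|\Cl(\cO)[2]|=2^{r+1}\,|\Cl(K)_S[2]|$ if $K$ is complex, and
\item $|\Cl(\cO)[2]|=2^{r}\,|\Cl(K)^+_S[2]|$ if $K$ is totally real.
\end{enumerate}
\end{thm}

When $r$ is fixed, the theorem of Bhargava and Varma gives the three left-hand sides the means $1+2^{r+2}$, $1+2^{r+1}$, and $1+2^r$. Theorem~\ref{thm:local} is obtained by dividing.

\begin{remark}
Theorem~\ref{thm:id} is a reflection formula, which is why narrow and ordinary class groups change places in it. For empty $S$, it is a variant of the classical formulas for the $2$-ranks of ray class groups modulo $4$; see Hecke \cite[\S\S61--62]{Hecke} and Lemmermeyer \cite[\S2]{L}. Dualities of this kind involving a finite set of primes are due to Kolster \cite{Kol} and Gras \cite{G}. We prove the form we need directly. The contribution of this note is the observation that one choice of order turns the averages of \cite{BV} into those of \cite{K}.
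\end{remark}

\subsection{Methods and Organization}
The proof in \cite{K} starts from the quadratic extensions of $K$ that are unramified at finite primes and split at $S_K$. It converts them into $\SF$-quartic fields by Heilbronn's correspondence \cite{H}, and translates the splitting condition using decomposition groups and an Artin relation among zeta functions. It then determines the completions of the quartic fields, computes their local masses, and applies Bhargava's count of quartic fields subject to infinitely many local conditions \cite{Bsieve}.

We stay inside $K$. The extensions in question are exactly the $K(\sqrt\delta)$ for which $\delta$ has positive norm and generates the square of an invertible ideal of $\cO$. This is shown in Section~\ref{sec:cft}. In Section~\ref{sec:ideals}, a count of idempotents and two short exact sequences turn it into Theorem~\ref{thm:id}. Section~\ref{sec:avg} takes averages.

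Two asymptotic results are quoted and not reproved. One is the density of cubic fields with given completions, which \cite{K} also uses. The other, which takes the place of the quartic field count, is \cite[Theorem 2]{BV}. Like that count, it rests on the geometry of numbers in \cite{B}. It is the version for orders of Theorem~\ref{thm:old}; it concerns full class groups, and makes no reference to quotients by classes of primes.

\subsection{Notation}
In addition to the notation above:
\begin{itemize}
\item $m=\prod_{p\in S}p$, $f=4m$, $\cO=\ZZ+f\cO_K$, and $\cI=\cI(\cO)$.
\item $K_p=K\otimes\QQ_p$, $\cO_{K,p}=\cO_K\otimes\ZZ_p$, and $\cO_p=\cO\otimes\ZZ_p$.
\item $N$ is the norm from $K$ to $\QQ$, or from $K_p$ to $\QQ_p$.
\item $U_p=\{v\in\cO_{K,p}^\times : v\equiv1\bmod f\cO_{K,p}\}$.
\end{itemize}

\section{Class Field Theory}\label{sec:cft}

We have $\cO_p^\times=\ZZ_p^\times U_p$ for every $p$. Since invertible ideals are the locally principal ones (see \cite[Chapter I, \S12]{N} for the basic theory of orders), taking local generators gives
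\begin{equation}\label{eq:ideals}
\cI\simeq\bigoplus_p K_p^\times/\ZZ_p^\times U_p .
\end{equation}

We recall the decomposition law for quadratic extensions \cite[Theorems 118 and 119]{Hecke}. A finite prime $\p$ of $K$ is unramified in $K(\sqrt\delta)$ if and only if, in the completion $K_\p$, the element $\delta$ is a square times a unit congruent to $1$ modulo $4$. It splits if and only if $\delta$ is a square in $K_\p$, and every unit congruent to $1$ modulo $4\p$ is a square there. We regard the trivial extension as split everywhere.

\begin{lemma}\label{lem:kummer}
For $\delta\in K^\times$, the following are equivalent.
\begin{enumerate}[(i)]
\item $K(\sqrt\delta)/K$ is unramified at all finite primes and split at all primes in $S_K$.
\item $N(\delta)>0$ and $\delta\cO$ is a square in $\cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\notin S$, the group $U_p$ consists of the units congruent to $1$ modulo $4$. For $p\in S$, its elements are squares. Thus (i) says that
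\begin{equation}\label{eq:local}
\delta\in U_p\,(K_p^\times)^2\quad\text{for all }p.
\end{equation}

Assume \eqref{eq:local}. By \eqref{eq:ideals}, $\delta\cO$ is a square, so $|N(\delta)|$ is a rational square. Moreover, $N(\delta)$ lies in $(1+4\ZZ_2)(\QQ_2^\times)^2$, a group that does not contain $-1$. Hence $N(\delta)>0$.

Conversely, assume (ii), so that $N(\delta)$ is a rational square. Given $p$, use \eqref{eq:ideals} to write $\delta=cvy^2$ with $c\in\ZZ_p^\times$, $v\in U_p$, and $y\in K_p^\times$. Taking norms shows that $c^3N(v)$ is a square in $\QQ_p$. Therefore $c$ is a square times $N(v)$. Since $N(v)\in U_p$, we obtain \eqref{eq:local}.
\end{proof}

Let $W$ be the group of all $\delta$ satisfying the conditions of Lemma~\ref{lem:kummer}, and let $W^+$ be its subgroup of totally positive elements.

\begin{corollary}\label{cor:cft}
We have $[W:(K^\times)^2]=|\Cl(K)^+_S[2]|$ and $[W^+:(K^\times)^2]=|\Cl(K)_S[2]|$.
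\end{corollary}

\begin{proof}
By class field theory, the extensions in Lemma~\ref{lem:kummer}(i) correspond to the homomorphisms $\Cl(K)^+_S\to\{\pm1\}$. Those in which the real places split correspond to the homomorphisms $\Cl(K)_S\to\{\pm1\}$. A finite abelian group $C$ has $|C[2]|$ homomorphisms to $\{\pm1\}$.
\end{proof}

\section{Counting Ideals}\label{sec:ideals}

An ideal of $\cO$ may have several square roots, so we first count those of the unit ideal.

\begin{lemma}\label{lem:torsion}
We have $|\cI[2]|=2^{r+2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:ideals}, the torsion subgroup of $\cI$ is $\bigoplus_p\cO_{K,p}^\times/\ZZ_p^\times U_p\simeq A/B$, where $A=(\cO_K/f\cO_K)^\times$ and $B=(\ZZ/f\ZZ)^\times$. The norm $A\to B$ restricts to cubing on $B$, so the Sylow $2$-subgroup of $B$ is a direct factor of that of $A$. Hence $|\cI[2]|=|A[2]|/|B[2]|$.

Substituting $x=1-2y$ gives $x^2-1=4(y^2-y)$. If $x\in\cO_K$ and $x^2\equiv1\pmod{4m}$, this equation shows that $y$ is integral. So the elements of $A[2]$ correspond to the classes $y\in\cO_K/2m\cO_K$ that are idempotent modulo $m$. The ring $\cO_K/m\cO_K$ is a product of $|S_K|$ local rings. It therefore has $2^{|S_K|}$ idempotents, each with $2^3$ lifts modulo $2m$, and $|A[2]|=2^{|S_K|+3}$. The same count in $\ZZ$ gives $|B[2]|=2^{|S|+1}$.
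\end{proof}

To finish, we count pairs $(\fa,\delta)$ with $\fa^2=\delta\cO$ in two ways. This device is adapted from \cite[\S\S3--4]{BV}.

\begin{proof}[Proof of Theorem~\ref{thm:id}]
Let $G\subset K^\times$ be either the group of elements of positive norm or the group of totally positive elements. In both cases $-1\notin G$, so $G$ is torsion-free. By the unit theorem, $E=G\cap\cO^\times$ is free of rank $u$, where $u=2$ if $K$ is totally real and $u=1$ if $K$ is complex. Set
\[
C=\cI/\{\gamma\cO:\gamma\in G\},\qquad
H=\frac{\{(\fa,\delta)\in\cI\times G:\fa^2=\delta\cO\}}{\{(\gamma\cO,\gamma^2):\gamma\in G\}}.
\]
The two projections give exact sequences
\[
1\to E/E^2\to H\to C[2]\to1,\qquad
1\to\cI[2]\to H\to (W\cap G)/G^2\to1,
\]
whose left-hand maps are $\epsilon\mapsto(\cO,\epsilon)$ and $\fa\mapsto(\fa,1)$. The latter is injective because $\gamma^2=1$ forces $\gamma=1$ in $G$. Comparing orders and using Lemma~\ref{lem:torsion}, we find
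\begin{equation}\label{eq:count}
2^u\,|C[2]|=2^{r+2}\,[W\cap G:G^2].
\end{equation}

Take $G$ to be the elements of positive norm. Then $K^\times=\pm G$, so $C=\Cl(\cO)$ and $G^2=(K^\times)^2$. By Corollary~\ref{cor:cft}, the index in \eqref{eq:count} is $|\Cl(K)^+_S[2]|$. This proves (iii). It also proves (ii), since $\Cl(K)^+=\Cl(K)$ when $K$ has only one real place.

Now let $K$ be totally real, and take $G$ to be the totally positive elements. Then $C=\Cl(\cO)^+$, $W\cap G=W^+$, and $[(K^\times)^2:G^2]=[K^\times:\pm G]=4$. By Corollary~\ref{cor:cft}, the index in \eqref{eq:count} is $4\,|\Cl(K)_S[2]|$. This proves (i).
\end{proof}

\section{Averaging With Local Conditions}\label{sec:avg}

These are the two asymptotic results that we quote.

\begin{theorem}[Theorem 2 in \cite{BV}]\label{thm:BV}
For each prime $p$, let $\Sigma_p$ be a non-empty set of isomorphism classes of orders in \'etale cubic $\QQ_p$-algebras, containing all maximal orders when $p$ is sufficiently large. Among orders $\Lambda$ in cubic fields with $\Lambda\otimes\ZZ_p\in\Sigma_p$ for all $p$,
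\begin{enumerate}[(i)]
\item $|\Cl(\Lambda)^+[2]|-|\cI(\Lambda)[2]|$ has mean $1$ over the totally real orders,
\item $|\Cl(\Lambda)[2]|-\frac12|\cI(\Lambda)[2]|$ has mean $1$ over the complex orders, and
\item $|\Cl(\Lambda)[2]|-\frac14|\cI(\Lambda)[2]|$ has mean $1$ over the totally real orders.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{DH,DW}; see Theorem 1.3 and Section 6 in \cite{TT}]\label{thm:DH}
Among cubic fields of either signature, the algebras $K_p$ at any finite set of primes have a limiting joint distribution in which they are independent. Each of the finitely many \'etale cubic $\QQ_p$-algebras has positive probability, and the splitting types of $p$ have the following probabilities, multiplied by $(1+p^{-1}+p^{-2})^{-1}$:
\[
\begin{array}{c|c|c|c|c}
(111)&(12)&(1^21)&(3)&(1^3)\\ \hline
1/6&1/2&1/p&1/3&1/p^2
\end{array}
\]
\end{theorem}

\begin{proposition}\label{prop:avg}
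Let $\cF$ be a non-empty family of cubic fields of one signature, defined by conditions on $K_p$ at finitely many primes, on which $r$ is constant. Then the means stated in Theorem~\ref{thm:local} for that signature hold over $\cF$.
\end{proposition}

\begin{proof}
Let $\Sigma_p$ consist of the rings $\ZZ_p+f\cO_R$, where $R$ runs over the algebras allowed at $p$ and $\cO_R$ is the maximal order of $R$. For large $p$, these are all the maximal orders. An order in a cubic field $K$ satisfies all these conditions exactly when $K$ has allowed completions and the order is $\cO=\ZZ+f\cO_K$. Since $\Disc(\cO)=f^4\Disc(K)$, averaging over these orders of the given signature is the same as averaging over $\cF$.

Throughout the family, $|\cI[2]|=2^{r+2}$. By Theorem~\ref{thm:BV}, the left-hand sides in Theorem~\ref{thm:id}(i)--(iii) therefore have means $1+2^{r+2}$, $1+2^{r+1}$, and $1+2^r$. Divide by $2^{r+2}$, $2^{r+1}$, and $2^r$ respectively.
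\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Apply Proposition~\ref{prop:avg} to the family $\cF$ defined by the $R_p$. It remains only to discard cyclic fields. Given a finite set $T$ of primes disjoint from $S$, the cyclic fields lie in the subfamily where no $q\in T$ has type $(12)$ or $(1^21)$. By Theorem~\ref{thm:DH}, this subfamily has relative density at most $2^{-|T|}$, and by Proposition~\ref{prop:avg} it has the same means as $\cF$. Letting $|T|\to\infty$, we see that cyclic fields contribute a proportion zero both of the fields and of the sums being averaged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide the fields into finitely many families according to $(K_p)_{p\in S}$. By Theorem~\ref{thm:local}, it suffices to show that $2^{-r}$ has mean $c_S$. A prime $p\in S$ contributes a factor $\frac14$, $\frac12$, or $1$ to $2^{-r}$ according as three, two, or one primes of $K$ lie above it. By Theorem~\ref{thm:DH}, the mean of $2^{-r}$ is
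\[
\prod_{p\in S}\frac{\frac14\cdot\frac16+\frac12\left(\frac12+\frac1p\right)+\left(\frac13+\frac1{p^2}\right)}{1+\frac1p+\frac1{p^2}}
=\prod_{p\in S}\frac{5p^2+4p+8}{8(p^2+p+1)}=c_S.\qedhere
\]
\end{proof}

\begin{thebibliography}{Lem06}

\bibitem[Bha05]{B}
M.~Bhargava, \emph{The density of discriminants of quartic rings and fields}, Ann. of Math. (2) \textbf{162} (2005), 1031--1063.

\bibitem[Bha14]{Bsieve}
M.~Bhargava, \emph{The geometric sieve and the density of squarefree values of invariant polynomials}, arXiv:1402.0031.

\bibitem[BV15]{BV}
M.~Bhargava and I.~Varma, \emph{On the mean number of $2$-torsion elements in the class groups, narrow class groups, and ideal groups of cubic orders and fields}, Duke Math. J. \textbf{164} (2015), 1911--1933; arXiv:1402.5738.

\bibitem[DH71]{DH}
H.~Davenport and H.~Heilbronn, \emph{On the density of discriminants of cubic fields. II}, Proc. Roy. Soc. London Ser. A \textbf{322} (1971), 405--420.

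\bibitem[DW88]{DW}
B.~Datskovsky and D.~J.~Wright, \emph{Density of discriminants of cubic extensions}, J. Reine Angew. Math. \textbf{386} (1988), 116--138.

\bibitem[Gra98]{G}
G.~Gras, \emph{Th\'eor\`emes de r\'eflexion}, J. Th\'eor. Nombres Bordeaux \textbf{10} (1998), 399--499.

\bibitem[Hec81]{Hecke}
E.~Hecke, \emph{Lectures on the Theory of Algebraic Numbers}, Graduate Texts in Mathematics 77, Springer, 1981.

\bibitem[Hei71]{H}
H.~Heilbronn, \emph{On the $2$-classgroup of cubic fields}, in: Studies in Pure Mathematics, Academic Press, 1971, 117--119.

\bibitem[Kla17]{K}
Z.~Klagsbrun, \emph{Two-torsion subgroups of class groups of cubic fields}, arXiv:1701.02838 (listed there as \emph{The average sizes of two-torsion subgroups in quotients of class groups of cubic fields}).

\bibitem[Kol82]{Kol}
M.~Kolster, \emph{Quadratic forms and Artin's reciprocity law}, Math. Z. \textbf{180} (1982).

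\bibitem[Lem06]{L}
F.~Lemmermeyer, \emph{Selmer groups and quadratic reciprocity}, Abh. Math. Sem. Univ. Hamburg \textbf{76} (2006), 279--293; arXiv:1108.5674.

\bibitem[Neu99]{N}
J.~Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem[TT13]{TT}
T.~Taniguchi and F.~Thorne, \emph{Secondary terms in counting functions for cubic fields}, Duke Math. J. \textbf{162} (2013), 2451--2508; arXiv:1102.2914.

\end{thebibliography}

\end{document}
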